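\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\boldsymbol m}
\newcommand{\vep}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Wave front set of type I singularities]{On microlocal regularity and the wave front set of type I singularities of the Navier--Stokes equations}
\author{Claude}
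\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a type I singularity of the three-dimensional Navier--Stokes equations has critical size in every frequency direction and at every small scale.
For solutions bounded in $L^{3,w}(\R^3)$, or growing at most at Leray's rate, regularity follows from the smallness of one arbitrarily narrow frequency localization of the velocity, at one time and one scale.
Consequently the wave front set at the blowup time contains all directions above each singular point, and the $L^3$ norm of every conical frequency projection diverges at least like $|\log(T-t)|^{1/3}$.
If smallness is assumed on a time interval, one velocity component suffices, and the scaled energies need only be bounded at the point in question.
The main tool is a gap theorem of Beurling type for blowup limits.

\noindent{\bf keywords:} Navier--Stokes equations, type I singularity, wave front set, weak Lebesgue space
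\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

We study the singular points of weak solutions to the incompressible Navier--Stokes equations
\begin{equation}
\label{E11}
(\partial_t-\Delta)u+(u\cdot\nabla)u+\nabla p=0,\qquad \divv u=0
\end{equation}
in three space dimensions.
The equations are invariant under the scaling $u(x,t)\to\lambda u(\lambda x,\lambda^2t)$, and a singularity is said to be of type I when a scaling invariant norm stays bounded.
For a Leray--Hopf solution in $\R^3\times(0,T)$, the two classical conditions of this kind are
\begin{equation}
\label{E12}
u\in L^\infty(0,T;L^{3,w}(\R^3))
\qquad\text{and}\qquad
\sup_{0<t<T}\sqrt{T-t}\,\norm{u(t)}_{L^\infty(\R^3)}<\infty ,
\end{equation}
where $L^{3,w}$ is the weak Lebesgue space.
Escauriaza--Seregin--\v{S}ver\'ak \cite{ESS} showed that solutions in $L^\infty(0,T;L^3(\R^3))$ are regular, and it was long hoped that \eqref{E12} would also be enough.
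However, Alp\"oge and Buckmaster have announced a type I blowup from smooth data through a backward discretely self-similar profile; see \cite[Section 1.3]{LR26}.
We do not use their result, but it makes the structure of type I singularities the central question.

We recall what is known under the first condition in \eqref{E12}.
Choe--Wolf--Yang \cite{CWY} proved that $(x_0,T)$ is regular if, for one radius $r$, the function $r|u(\cdot,T)|$ is small on all but a small fraction of $B(x_0,r)$.
They deduced that the singular points at each time are finite in number.
Seregin \cite{Ser19} localized this conclusion and Barker \cite{Bar} gave a polynomial bound for the number.
Albritton--Barker \cite{AB19a} obtained criteria involving only weak smallness of $u(T)$.
Barker--Prange \cite{BP} proved that the $L^3$ norm diverges logarithmically at a first singular time.
In a different direction, Cheskidov--Shvydkoy \cite{CS} and Bradshaw--Gruji\'c \cite{BG} gave criteria in terms of Littlewood--Paley blocks.

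All these results treat the frequency directions together.
They leave open, for instance, a singularity whose high frequencies lie in a thin cone or near a plane.
Arnold--Craig \cite{AC} obtained microlocal lower bounds for the set where energy concentrates, but no energy concentrates at a type I point.
We show that no direction, and no scale, can be missing.

\begin{nota}
We write $B(x,r)$ for the open ball, $Q(z,r)=B(x,r)\times(t-r^2,t)$ for $z=(x,t)$, and $B_r$, $Q_r$ when the center is the origin.
Lebesgue measure is denoted by $\m$.
We put
\[
C(z,r)=\frac1{r^2}\int_{Q(z,r)}|u|^3,\qquad
D(z,r)=\frac1{r^2}\int_{Q(z,r)}|p-\langle p\rangle_{B(x,r)}|^{3/2},
\]
where $\langle p\rangle_B$ is the spatial mean over $B$, and
\[
I(z,r)=\esssup_{t-r^2<s<t}\frac1r\int_{B(x,r)}|u(s)|^2+\frac1r\int_{Q(z,r)}|\nabla u|^2+C(z,r)+D(z,r).
\]
A \emph{window} is a nonzero complex valued function $\psi$ with $\widehat\psi\in C_c^\infty(\R^3)$.
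We set $\psi_r=r^{-3}\psi(\cdot/r)$.
Convolutions act in $x$, and a solution given in a ball is extended by zero.
\end{nota}

For a suitable weak solution in $Q_1$, the local forms of \eqref{E12} are
\begin{align}
\label{EA}
\esssup_t\norm{u(t)}_{L^{3,w}}&\le M,\\
\label{EB}
\esssup_{x,t}\sqrt{-t}\,|u(x,t)|&\le M.
\end{align}
By \cite[Lemma 2.5]{AB19b}, each of them bounds $I(z,r)$ uniformly for $Q(z,r)\subset Q_{1/2}$.
After rescaling and increasing $M$, there is therefore no loss in assuming that
\begin{equation}
\label{EI}
I(z,r)\le M\quad\text{whenever }Q(z,r)\subset Q_1 .
\end{equation}

Our main result is the following criterion.
The support of $\widehat\psi$ may be an arbitrarily small ball, placed anywhere.

\begin{thm}
\label{MR1}
For all $M,\delta>0$ and every window $\psi$ there is $\vep=\vep(M,\delta,\psi)\in(0,1)$ with the following property.
Let $(u,p)$ be a suitable weak solution in $Q_1$ satisfying \eqref{EI} and one of \eqref{EA}, \eqref{EB}.
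If for some $0<r\le\vep$ and some $t\in[-r^2,0]$
\begin{equation}
\label{E16}
\frac1{r^3}\,\m\Set{x\in B_r:|\psi_r*u(x,t)|\le\frac\vep r}\ge\delta ,
\end{equation}
then $u$ is bounded in $Q_{\vep r}$.
\end{thm}

Theorem \ref{MR1} determines the wave front set at the blowup time.
We write $(x_0,\xi_0)\notin\WF_{1/2}(f)$ if $\int_\Gamma|\xi|\,|\widehat{\chi f}|^2d\xi<\infty$ for some open cone $\Gamma\ni\xi_0$ and some $\chi\in C_c^\infty$ equal to $1$ near $x_0$.
Thus $\WF_{1/2}(f)$ is the part of the usual wave front set $\WF(f)$ where $f$ fails to lie in the critical space $H^{1/2}$.
Let $\Sigma(T)$ be the set of $x$ for which $(x,T)$ is singular.

\begin{thm}
\label{MR2}
Let $u$ be a Leray--Hopf solution in $\R^3\times(0,T)$ satisfying one of the conditions \eqref{E12}, and suppose that $\Sigma(T)\neq\emptyset$.
\begin{enumerate}
\item We have $\WF(u(T))=\WF_{1/2}(u(T))=\Sigma(T)\times(\R^3\setminus\set0)$.
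\item For every nonempty open set $\Omega\subset\R^3$,
\[
\liminf_{\lambda\to\infty}\ \lambda\int_{\lambda\Omega}|\widehat u(\xi,T)|^2d\xi>0 .
\]
\item Let $a\in C^\infty(\R^3\setminus\set0)$ be scalar, homogeneous of degree $0$ and not identically zero, and let $1\le q<\infty$.
There is $c>0$ such that, for all $t<T$ close to $T$,
\[
\norm{a(D)u(t)}_{\dot B^{-1}_{\infty,q}}^q\ge c\log\frac1{T-t},\qquad
\norm{a(D)u(t)}_{L^3}^3\ge c\log\frac1{T-t}.
\]
\end{enumerate}
\end{thm}

Part (2) says that, on dyadic average, the energy spectrum is at least $ck^{-2}$ in every cone.
The $L^3$ rate in (3) matches the upper bound for finite energy solutions with $|u|\lesssim(|x|+\sqrt{T-t})^{-1}$.
For $a=1$ and the first condition in \eqref{E12}, it is the rate of \cite{BP}.

If smallness is assumed on a time interval, one component is enough, and the type I bound is needed at one point only.

\begin{thm}
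\label{MR3}
For each $M>0$ and every window $\psi$ there is $\vep=\vep(M,\psi)\in(0,1)$ with the following property.
Let $(u,p)$ be a suitable weak solution in $Q_1$ with $I(0,\rho)\le M$ for $0<\rho\le1$.
If for some unit vector $e$ and some $0<r\le\vep$
\begin{equation}
\label{E17}
\frac1{r^5}\,\m\Set{(x,t)\in Q_r:|\psi_r*(u\cdot e)(x,t)|>\frac\vep r}\le\vep ,
\end{equation}
then $u$ is bounded in $Q_{\vep r}$.
\end{thm}

Without the frequency localization, criteria of this kind were proved by Kukavica--Rusin--Ziane \cite{KRZ}; see also Wang--Zhang \cite{WZ}.
Theorem \ref{MR3} implies that a Ladyzhenskaya--Prodi--Serrin condition on one component in one frequency cone excludes every type I singularity (Remark \ref{R51}).

Scaling and smoothness alone cannot give these results.
If $b$ is a smooth even tangent field on the sphere, then $|\xi|^{-2}b(\xi/|\xi|)$ is the Fourier transform of a solenoidal field with $|\nabla^kf|\le C_k|x|^{-1-k}$ for all $k$, and $b$ may have very small support.
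What excludes such a profile is analyticity.
A type I blowup limit is analytic, with radius comparable to $R$, on annuli of radius $R\to\infty$, and we prove that such a function has no spectral gap.

Our results describe type I singularities and do not exclude them.
They say nothing about type II singularities, and they do not decide whether \eqref{EA} implies a bound of the form \eqref{EB}, a question suggested in \cite{CWY}.
The numbers $\vep$ come from compactness and are not explicit.

\section{Preliminaries}
\label{S2}

\begin{nota}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the running parameters.
The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $\norm f_{L^{3,w}}=\sup_{h>0}h\,\m\set{|f|>h}^{1/3}$.
\end{nota}

\begin{defn}
A pair $(u,p)$ is a suitable weak solution in $Q=B\times(t_1,t_2)$ if $u\in L^\infty(t_1,t_2;L^2(B))$, $\nabla u\in L^2(Q)$, $p\in L^{3/2}(Q)$, the equations \eqref{E11} hold in distributions, and
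\[
\int|u(t)|^2\phi(t)+2\int_{t_1}^t\!\int|\nabla u|^2\phi
\le\int_{t_1}^t\!\int|u|^2(\partial_t+\Delta)\phi+(|u|^2+2p)u\cdot\nabla\phi
\]
for almost all $t$ and all nonnegative $\phi\in C_c^\infty(B\times(t_1,t_2])$.
We always take the representative of $u$ that is weakly continuous from $[t_1,t_2]$ to $L^2(B)$.
A point $z\in B\times(t_1,t_2]$ is regular if $u$ is bounded in some $Q(z,r)$, and singular otherwise.
\end{defn}

\begin{defn}
The class $\cA_0(M)$ consists of the pairs $(U,P)$ that are suitable in every $Q_R$ and satisfy $I(0,R)\le M$ for all $R>0$.
The subclass $\cA(M)$ is defined by $I(z,R)\le M$ for all $z\in\R^3\times(-\infty,0]$ and $R>0$.
We often omit $P$.
\end{defn}

By weak continuity, every $U\in\cA_0(M)$ satisfies
\begin{equation}
\label{E21}
\int_{B_R}|U(x,t)|^2dx\le MR\quad\text{for all }t\in[-R^2,0].
\end{equation}

The next three lemmas are known.

\begin{lem}[\cite{CKN,Lin,ESS}]
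\label{L21}
Let $(u,p)$ be a suitable weak solution.
\begin{enumerate}
\item The singular points, including those at the final time, form a set of one-dimensional parabolic Hausdorff measure zero.
\item If $u$ is bounded in $Q(z,r)$, then $u$ and all its spatial derivatives are continuous on $\overline{Q(z,r')}$ for $r'<r$.
\item For each $M$ there are $\eta,\theta\in(0,1)$ such that $D(z,r)\le M$ and $C(z,r)\le\eta$ imply $|u|\le(\theta r)^{-1}$ in $Q(z,\theta r)$.
\end{enumerate}
\end{lem}

Part (3) is the usual $\vep$-regularity criterion combined with the pressure estimate $D(z,\sigma r)\lesssim\sigma D(z,r)+\sigma^{-2}C(z,r)$ for $0<\sigma\le1/2$.

\begin{lem}[{\cite{Lin,RS}; see \cite[Lemma 2.2, Proposition 2.3]{AB19b}}]
\label{L22}
Let $(U_k,P_k)$ be suitable in $Q_{R_k}$, where $R_k\to\infty$, with $I(0,R)\le M$ for $R\le R_k$.
There are a subsequence and $U\in\cA_0(M)$ such that $U_k\to U$ in $L^3(Q_R)$ for all $R$, and $U_k(t)\to U(t)$ in distributions, uniformly on bounded time intervals.
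If $z$ is a regular point of $U$, then
\begin{equation}
\label{E22}
\limsup_{k\to\infty}\norm{U_k}_{L^\infty(Q(z,\rho))}<\infty\quad\text{for some }\rho>0 .
\end{equation}
\end{lem}

Here the pressures are normalized by $\langle P_k\rangle_{B_1}=0$, and the uniformity in time follows from the equation and the Arzel\`a--Ascoli theorem.
By lower semicontinuity, $U\in\cA(M)$ if the $U_k$ satisfy $I\le M$ on all subcylinders.
The bounds \eqref{EA} and \eqref{EB} also pass to the limit.

\begin{lem}[{\cite[Theorem 5.1]{ESS}}]
\label{L23}
Let $H$ be a half-space.
Suppose that $\omega$, $\nabla\omega$, $\nabla^2\omega$ and $\partial_t\omega$ are bounded in $H\times(t_1,t_2)$, that $|\partial_t\omega-\Delta\omega|\lesssim|\omega|+|\nabla\omega|$ there, and that $\omega(t_2)=0$ in $H$.
Then $\omega=0$ in $H\times(t_1,t_2)$.
\end{lem}

Interior analyticity in the space variables goes back to Kahane \cite{Kah}.
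We need a form that is uniform and independent of the pressure, and we prove it in Appendix \ref{SA}.

\begin{lem}
\label{L24}
There is an absolute constant $L\ge1$ such that, if $(u,p)$ is suitable in $Q(z,2\rho)$ and $|u|\le1/\rho$ there, then
\[
|\partial_x^\alpha u(z)|\le L^{|\alpha|}|\alpha|!\,\rho^{-1-|\alpha|}\quad\text{for all }\alpha .
\]
\end{lem}

In particular, for $U\in\cA_0(M)$ the field $U(t)$ is real analytic on $\R^3$ for almost all $t$, by Lemma \ref{L21}(1).

We close this section with annuli of regularity.
Quantitative annuli were constructed by Tao \cite{Tao} and, for general suitable weak solutions, by Lei--Ren \cite{LR}.
A compactness argument is enough for us.

\begin{lem}
\label{L25}
For each $M$ there is $\kappa\in(0,1)$ such that every $U\in\cA_0(M)$ admits radii $R_j\to\infty$ with
\begin{equation}
\label{E23}
|\partial_x^\alpha U(x,t)|\le|\alpha|!\,(\kappa R_j)^{-1-|\alpha|}
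\end{equation}
for all $\alpha$, whenever $\big||x|-R_j\big|\le\kappa R_j$ and $-\kappa^2R_j^2\le t\le0$.
\end{lem}

\begin{proof}
We claim that there is $\kappa_0(M)\in(0,1)$ such that each $U\in\cA_0(M)$ satisfies $|U|\le1/\kappa_0$ in $\set{||x|-R|<\kappa_0}\times(-\kappa_0^2,0)$ for some $R\in[1,2]$.
Otherwise, take $U_k$ violating this with $\kappa_0=1/k$, and let $U$ be a limit given by Lemma \ref{L22}.
By Lemma \ref{L21}(1), there is $R\in[1,2]$ such that all points $(x,0)$ with $|x|=R$ are regular for $U$.
By \eqref{E22} and a finite covering of the sphere, the $U_k$ with large $k$ are uniformly bounded in a fixed set $\set{||x|-R|<\rho}\times(-\rho^2,0)$.
This is a contradiction.

Since $\cA_0(M)$ is scaling invariant, the claim gives $R_j\in[j,2j]$ with $|U|\le(\kappa_0j)^{-1}$ in $\set{||x|-R_j|<\kappa_0j}\times(-\kappa_0^2j^2,0)$.
Lemma \ref{L24} with $\rho=\kappa_0j/4$ yields \eqref{E23} with $\kappa=\kappa_0/(8L)$.
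\end{proof}

\section{Proof of Theorem \ref{MR1}}
\label{S3}

The proof rests on the following gap theorem.
Its model is Beurling's theorem that a measure on the line with long gaps in its support has no spectral gap \cite{Beu}; see \cite[Chapter VII]{Koo}.
The use of a divergent Poisson integral in Step 4 comes from that theory.
Here annuli of analyticity take the place of the gaps in the support.

\begin{prop}
\label{P31}
Let $f\in L^1_{\rm loc}(\R^3)$ satisfy $\int_{B_R}|f|\le KR^N$ for all $R\ge1$.
Suppose that there are $\kappa\in(0,1)$ and $R_j\to\infty$ such that $f$ is smooth in $\set{R_j<|x|<(1+\kappa)R_j}$ and satisfies there
\begin{equation}
\label{E31}
|\partial^\alpha f|\le K|\alpha|!\,(\kappa R_j)^{-|\alpha|}\quad\text{for all }\alpha .
\end{equation}
If $\widehat f$ vanishes on a nonempty open set, then $f$ is a polynomial.
\end{prop}

The proof of Proposition \ref{P31} takes four steps.

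\begin{itemize}
\item[\textbf{Step 1)}]
Let $S=\supp\widehat f$.
It suffices to show that $S\subset\set0$, so assume the contrary.
Since $\R^3\setminus\set0$ is connected and $S\ne\R^3$, the set $S$ has a boundary point $\xi_1\neq0$.
Choose $\xi_2\notin S$ with $|\xi_2-\xi_1|<|\xi_1|/10$, and let $\xi_0$ be a point of $S$ nearest to $\xi_2$.
Write $\xi_2-\xi_0=\ell\nu$ with $\ell>0$ and $|\nu|=1$.
Then $\ell\le|\xi_0|/8$ and
\begin{equation}
\label{E32}
\dist(\xi_0+\sigma\nu,S)=\sigma\quad\text{for }0\le\sigma\le\ell .
\end{equation}
A dilation of $f$ preserves the hypotheses, so we may assume that $|\xi_0|=4$ and $\ell\le1/2$.

Let $0<y<\ell/2$; this number will be fixed in Step 4.
We write $R=R_j$ with $j$ large, and in particular $R\ge1/y$.
The symbol $\Pi$ denotes various factors of the form $CR^n$, where $C$ and $n$ may depend on $f$, $\kappa$ and $y$, but not on $j$ or $\xi$.

\item[\textbf{Step 2)}]
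We cut $f$ along the annulus.
For each integer $m\ge1$ there is a smooth function $0\le\chi\le1$, supported in $\set{R<|x|<(1+\kappa)R}$ and equal to $1$ for $(1+\kappa/3)R\le|x|\le(1+2\kappa/3)R$, such that
\[
|\partial^\alpha\chi|\le\Big(\frac{C_0m}{\kappa R}\Big)^{|\alpha|}\quad\text{for }|\alpha|\le m,
\]
with $C_0$ absolute.
These are the cutoffs of Ehrenpreis; see \cite[Theorem 1.4.2]{Hor}.
Write $f=f_1+f_2+f_3$, where $f_2=\chi f$, the function $f_1$ is supported in $|x|\le(1+\kappa/3)R$, and $f_3$ is supported in $|x|\ge(1+2\kappa/3)R$.
Then $|f_1|\le|f|$, and $f_1=f$ in $B_R$.

By \eqref{E31} and the Leibniz rule, $|\partial_i^mf_2|\le K((C_0+1)m/(\kappa R))^m$ for $i=1,2,3$.
If $|\xi|\ge1$, then $|\xi_i|\ge1/2$ for some $i$.
We take $m$ to be the integer part of $c_1R$, where $c_1=\kappa/(2e(C_0+1))$, and integrate by parts $m$ times.
This gives
\begin{equation}
\label{E33}
|\widehat{f_2}(\xi)|\le\Pi e^{-c_1R}\quad\text{for }|\xi|\ge1 .
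\end{equation}
Also $|\widehat{f_2}|\le\Pi$ everywhere.

\item[\textbf{Step 3)}]
Put $c=\min\set{c_1,\kappa^2/288}$, which does not depend on $y$.
We claim that
\begin{equation}
\label{E34}
|\widehat{f_1}(\xi)|\le\Pi e^{-cdR}
\quad\text{if }3\le|\xi|\le5,\quad y\le d\le1,\quad\dist(\xi,S)\ge d .
\end{equation}
It is essential that the exponent is linear in $d$.

Let $R'=(1+\kappa/2)R$ and $s=R/d$, so that $R\le s\le R^2$.
Let $w$ be the convolution of $\mathbf 1_{B_{R'}}$ with the Gaussian $(2\pi s)^{-3/2}e^{-|x|^2/(2s)}$.
With $h(x)=||x|-R'|$ we have
\begin{equation}
\label{E35}
|w-\mathbf 1_{B_{R'}}|\le2^{3/2}e^{-h^2/(4s)},\qquad
|\partial^\beta\widehat w(\zeta)|\le C_\beta R^{3+|\beta|}e^{-s|\zeta|^2/4}.
\end{equation}
We use the identity
\[
f_1=wf-wf_2+(\mathbf 1_{B_{R'}}-w)(f_1+f_3).
\]

On the supports of $f_1$ and $f_3$ we have $h\ge\kappa R/6$.
Hence the $L^1$ norm of the last term is at most
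\[
2^{3/2}e^{-\kappa^2R^2/(288s)}\int|f|\,e^{-h^2/(8R^2)}dx\le\Pi e^{-\kappa^2dR/288}.
\]

For the second term we have $\widehat{wf_2}(\xi)=(2\pi)^{-3}\int\widehat w(\xi-\zeta)\widehat{f_2}(\zeta)d\zeta$.
We use \eqref{E33} where $|\zeta|\ge1$, and \eqref{E35} with $|\xi-\zeta|\ge2$ elsewhere.
This gives $|\widehat{wf_2}(\xi)|\le\Pi(e^{-c_1R}+e^{-R})$.

For the first term, fix a smooth function $\vartheta$ that vanishes in $B_{1/2}$ and equals $1$ outside $B_{3/4}$.
Since $\dist(\xi,S)\ge d$,
\[
\widehat{wf}(\xi)=(2\pi)^{-3}\Big\langle\widehat f,\ \vartheta\Big(\frac{\xi-\cdot}d\Big)\widehat w(\xi-\cdot)\Big\rangle .
\]
For $|\zeta|\ge d/2$ we have $e^{-s|\zeta|^2/4}\le e^{-dR/32}e^{-|\zeta|^2/8}$.
So by \eqref{E35} each Schwartz seminorm of the test function is at most $\Pi e^{-dR/32}$.
As $\widehat f$ is a fixed tempered distribution, $|\widehat{wf}(\xi)|\le\Pi e^{-dR/32}$.

Adding the three bounds proves \eqref{E34}.

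\item[\textbf{Step 4)}]
We now carry the smallness across the boundary of $S$.
Let $|\xi-\xi_0|\le y$.
Since $f_1$ is supported in $B_{2R}$, the function $g(\tau)=\widehat{f_1}(\xi+\tau\nu)/\Pi$ is entire.
By \eqref{E32} and \eqref{E34}, the factor $\Pi$ can be chosen so that
\[
|g(\tau)|\le e^{2R|\im\tau|}\quad(\tau\in\mathbb C),\qquad
|g(\sigma)|\le e^{-cR(\sigma-y)}\quad(2y\le\sigma\le\ell).
\]
The functions $g(\tau)e^{\pm2iR\tau}$ are bounded by $1$ in the half-planes $\pm\im\tau>0$.
Poisson's inequality for their logarithms gives
\[
\log|g(\tau)|\le R|\im\tau|\Big(2-\frac c\pi\int_{2y}^\ell\frac{\sigma-y}{|\sigma-\tau|^2}d\sigma\Big).
\]
If $|\tau|=y$, the integrand is at least $2/(9\sigma)$.
We fix $y$ so small that
\[
\frac{2c}{9\pi}\log\frac\ell{2y}\ge3 .
\]
Then $\log|g(\tau)|\le-R|\im\tau|$ on the circle $|\tau|=y$.
Since $\log|g|$ is subharmonic, $\log|g(0)|\le-2Ry/\pi$.
In other words,
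\[
|\widehat{f_1}(\xi)|\le\Pi e^{-2Ry/\pi}\quad\text{for }|\xi-\xi_0|\le y .
\]
As $j\to\infty$, the right side tends to zero, while $f_1\to f$ as tempered distributions.
Hence $\widehat f=0$ in $B(\xi_0,y)$, which contradicts $\xi_0\in S$.
\end{itemize}
Proposition \ref{P31} is proved.

\begin{lem}
\label{L32}
Let $U\in\cA_0(M)$, $t\le0$, $e\in\R^3$, and let $\psi$ be a window.
If $\psi*(U(t)\cdot e)$ vanishes on a set of positive measure, then $U(t)\cdot e=0$.
\end{lem}

\begin{proof}
By \eqref{E21} and Lemma \ref{L25}, the function $f=U(t)\cdot e$ satisfies the growth and analyticity hypotheses of Proposition \ref{P31}.
The function $\psi*f$ is entire because $\widehat\psi$ has compact support, so it vanishes identically.
Thus $\widehat f=0$ on the open set $\set{\widehat\psi\ne0}$, and $f$ is a polynomial.
By \eqref{E21}, $f=0$.
\end{proof}

The second ingredient is a Liouville theorem.
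Under \eqref{EA}, its backward part is the argument of \cite{ESS,CWY}.
Under \eqref{EB}, the solution need not be bounded near spatial infinity up to the final time, and Step 4 below deals with this.

\begin{lem}
\label{L33}
Let $U\in\cA(M)$ satisfy \eqref{EA} or \eqref{EB} in $\R^3\times(-\infty,0)$.
If $U(t_*)=0$ for some $t_*\le0$, then $U\equiv0$.
\end{lem}

Let $\eta$ and $\theta$ be the numbers in Lemma \ref{L21}(3).
By interpolation,
\begin{equation}
\label{E36}
\int_{Q(z,R)}|U|^{10/3}\lesssim(MR)^{5/3}\quad\text{for all }z\text{ and }R .
\end{equation}

\begin{itemize}
\item[\textbf{Step 1)}]
Suppose that $U$ is bounded in $H\times(t_*-\tau,t_*)$ for a half-space $H$.
We claim that $U=0$ in $\R^3\times[t_*-\tau,t_*]$.

Let $\tau'<\tau$.
By Lemma \ref{L24}, all spatial derivatives of $U$ are bounded in $H'\times[t_*-\tau',t_*]$ for a smaller half-space $H'$.
The vorticity $\omega=\curl U$ solves
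\[
\partial_t\omega-\Delta\omega=(\omega\cdot\nabla)U-(U\cdot\nabla)\omega ,
\]
so it vanishes in that set by Lemma \ref{L23}.
For almost all $t\in(t_*-\tau',t_*)$ the field $U(t)$ is analytic, and hence $\omega(t)=0$ in $\R^3$.
Then $U(t)$ is harmonic, and it vanishes by \eqref{E21}.
The claim follows by weak continuity.

\item[\textbf{Step 2)}]
Assume \eqref{EA}, or else \eqref{EB} with $t_*<0$.
We show that $U(t)=0$ for $t\le t_*$.

In the second case Step 1 applies directly for every $\tau$.
In the first case, \eqref{E36} and H\"older's inequality give, for every $h>0$,
\[
C(z,1)\lesssim h^3+M^{3/2}\,\m\big(Q(z,1)\cap\set{|U|>h}\big)^{1/10}.
\]
By \eqref{EA}, the set $\set{|U|>h}$ has finite measure in each time strip of finite length.
Hence $C((x,t),1)\to0$ as $|x|\to\infty$, uniformly for $t\in[t_*-\tau,t_*]$.
By Lemma \ref{L21}(3), $U$ is bounded outside a ball during this time interval, and Step 1 again applies for every $\tau$.

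\item[\textbf{Step 3)}]
If $U(t)=0$ for $t\le t_*$, then \eqref{E36} and H\"older's inequality give
\[
C(0,R)\lesssim M^{3/2}\big(|t_*|/R^2\big)^{1/10}.
\]
So $|U|\le(\theta R)^{-1}$ in $Q_{\theta R}$ for all large $R$, and $U\equiv0$.
This proves the lemma in the two cases of Step 2.

\item[\textbf{Step 4)}]
Finally assume \eqref{EB} with $t_*=0$, and suppose that $U\not\equiv0$.
By Lemma \ref{L21}(3), $C(0,R)>\eta$ for some $R$, and by scaling we may take $R=1$.
The set
\[
F=\set{x\in\R^3:C((x,0),1)\ge\eta}
\]
is closed and contains the origin.
By \eqref{E23}, it does not meet $\set{||x|-R_j|\le\kappa R_j/2}$ for large $j$.
Let $x^{(j)}$ be a point of $F\cap\overline{B_{R_j}}$ with the largest third coordinate.
Then $B(x^{(j)},\kappa R_j/2)\subset B_{R_j}$, so $x^{(j)}+x\notin F$ whenever $x_3>0$ and $|x|<\kappa R_j/2$.

By Lemma \ref{L22}, a subsequence of the translates $U(x^{(j)}+\cdot,\cdot)$ converges to some $V\in\cA(M)$.
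This limit satisfies \eqref{EB} and $V(0)=0$, and its scaled cubic integrals obey
\[
C(0,1)\ge\eta,\qquad C((x,0),1)\le\eta\quad\text{for }x_3>0 .
\]
By Lemma \ref{L21}(3), $V$ is bounded in $\set{x_3>0}\times(-\theta^2,0)$.
Step 1 gives $V(-\theta^2)=0$, and then Steps 2 and 3 give $V\equiv0$.
This contradicts $C(0,1)\ge\eta$.
\end{itemize}
Lemma \ref{L33} is proved.

\begin{proof}[Proof of Theorem \ref{MR1}]
Suppose that the theorem fails for some $M$, $\delta$, $\psi$.
Then there are $\vep_k\to0$, $r_k\le\vep_k$, $t_k\in[-r_k^2,0]$ and solutions $u_k$ that satisfy the hypotheses but are unbounded in $Q_{\vep_kr_k}$.
We may assume that they all satisfy the same one of \eqref{EA}, \eqref{EB}, and that $s_k=t_k/r_k^2$ converges to some $t_*\in[-1,0]$.
Put
\[
U_k(x,t)=r_ku_k(r_kx,r_k^2t).
\]
By Lemma \ref{L22}, a subsequence converges to some $U\in\cA(M)$ satisfying \eqref{EA} or \eqref{EB}.

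The fields $U_k$, extended by zero, satisfy $\int_{B_R}|U_k(t)|^2\le MR$ for all $R\ge1$ and $t\in[-1,0]$.
Since $\psi$ is a Schwartz function, the contribution of $\set{|x|>R}$ to $\psi*U_k$ on $B_1$ is uniformly small for large $R$, and $\nabla\psi*U_k$ is uniformly bounded on $B_1$.
Therefore
\begin{equation}
\label{E37}
\psi*U_k\to\psi*U\quad\text{uniformly on }\overline{Q_1},
\end{equation}
and the limit is continuous.

By \eqref{E16}, $|\psi*U_k(s_k)|\le\vep_k$ on a subset of $B_1$ of measure at least $\delta$.
So for every $\gamma>0$ the set $\set{x\in B_1:|\psi*U(x,t_*)|\le\gamma}$ has measure at least $\delta$, and the same then holds for $\gamma=0$.
Lemma \ref{L32}, applied to each component, gives $U(t_*)=0$.
Lemma \ref{L33} gives $U\equiv0$.
By \eqref{E22}, $U_k$ is bounded in a fixed cylinder $Q_\rho$ for large $k$.
But $U_k$ is unbounded in $Q_{\vep_k}$, a contradiction.
\end{proof}

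\section{Proof of Theorem \ref{MR2}}
\label{S4}

\begin{itemize}
\item[\textbf{Step 1)}]
Let $x_0\in\Sigma(T)$, let $\psi$ be a window, and let $\chi$ be a bounded smooth function equal to $1$ near $x_0$.
We claim that there are $c,r_0>0$ such that
\begin{equation}
\label{E41}
\int_{B(x_0,r)}|\psi_r*(\chi u)(x,t)|^2dx\ge cr
\quad\text{for }0<r\le r_0,\quad T-r^2\le t\le T .
\end{equation}

Either condition in \eqref{E12} gives $u\in L^4(\R^3\times(0,T'))$ for $T'<T$, by interpolation with the energy class.
So the local energy equality holds before $T$, and $u$ is suitable with its usual pressure $p\in L^{5/3}(\R^3\times(0,T))$.
After a translation and a rescaling, we may assume that $(x_0,T)$ is the origin, that $\chi=1$ in $B_1$, and that \eqref{EI} and one of \eqref{EA}, \eqref{EB} hold in $Q_1$.

We apply Theorem \ref{MR1} with $\delta=1$.
Since the origin is singular and $\m(B_1)>4$, for $r\le\vep$ and $-r^2\le t\le0$ we have $|\psi_r*(\mathbf 1_{B_1}u)(t)|>\vep/r$ on a subset of $B_r$ of measure at least $3r^3$.
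For $r\le1/2$, the remaining part of $\psi_r*(\chi u)$ is bounded in $B_r$ by
\[
\norm{\psi_r}_{L^2(|x|\ge1/2)}\norm{\chi u(t)}_{L^2}\lesssim1 .
\]
This proves \eqref{E41}.

\item[\textbf{Step 2)}]
Given $\Omega$, choose a window with $\supp\widehat\psi\subset\Omega$.
By Plancherel's theorem and \eqref{E41} with $r=1/\lambda$,
\begin{equation}
\label{E42}
\liminf_{\lambda\to\infty}\ \lambda\int_{\lambda\Omega}|\widehat{\chi u}(\xi,T)|^2d\xi>0 .
\end{equation}
The choice $\chi=1$ gives (2).

For an open cone $\Gamma$, take $\Omega=\Gamma\cap\set{1<|\xi|<2}$ and sum \eqref{E42} over $\lambda=2^j$.
We find that $\int_\Gamma|\xi|\,|\widehat{\chi u}(\xi,T)|^2d\xi=\infty$.
Hence
\[
\Sigma(T)\times(\R^3\setminus\set0)\subset\WF_{1/2}(u(T))\subset\WF(u(T)).
\]
By Lemma \ref{L21}(2), $u(T)$ is smooth near every point outside $\Sigma(T)$.
This proves (1).

\item[\textbf{Step 3)}]
Choose a window with $\supp\widehat\psi\subset\set{a\neq0}\cap\set{1<|\xi|<2}$, and define a window $\varphi$ by $\widehat\varphi=\widehat\psi/a$.
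By homogeneity, $\psi_r*u=\varphi_r*a(D)u$.
Let $\Delta_k$ denote the Littlewood--Paley projections.
If $r=2^{-j}$ and $\sqrt{T-t}\le r\le r_0$, then \eqref{E41} with $\chi=1$ gives
\[
1\lesssim r\norm{\psi_r*u(t)}_{L^\infty}\lesssim\sum_{|k-j|\le2}2^{-k}\norm{\Delta_ka(D)u(t)}_{L^\infty}.
\]
For $t$ close to $T$, the number of such $j$ is comparable to $\log\frac1{T-t}$.
Summing the $q$-th powers gives the first inequality in (3).
The second follows from the embeddings $L^3\subset\dot B^0_{3,3}\subset\dot B^{-1}_{\infty,3}$.
\end{itemize}
Theorem \ref{MR2} is proved.

\section{Proof of Theorem \ref{MR3}}
\label{S5}

\begin{itemize}
\item[\textbf{Step 1)}]
Suppose that the theorem fails.
Then there are $\vep_k\to0$, $r_k\le\vep_k$, unit vectors $e_k\to e$, and solutions $u_k$ that satisfy the hypotheses but are unbounded in $Q_{\vep_kr_k}$.
We rescale as in the proof of Theorem \ref{MR1}.
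The limit $U$ now belongs to $\cA_0(M)$, and \eqref{E37} holds with the same proof.
By \eqref{E17}, the continuous function $\psi*(U\cdot e)$ vanishes in $Q_1$.
Lemma \ref{L32} gives $U\cdot e=0$ in $\R^3\times(-1,0)$.
After a rotation we may assume that $U_3=0$ there.

\item[\textbf{Step 2)}]
The third equation in \eqref{E11} gives $\partial_3P=0$ for $-1<t<0$.
Hence the locally integrable function
\[
f=\sum_{i,k}\partial_iU_k\,\partial_kU_i=\sum_{i,k\le2}\partial_i\partial_k(U_iU_k)=-\Delta P
\]
satisfies $\partial_3f=0$.
For almost all $t\in(-1,0)$, the field $U(t)$ is smooth and $f(t)$ is constant on vertical lines.
Fix such a $t$.
Each vertical line meets the sphere $|x|=R_j$ for large $j$, and there $|f|\lesssim R_j^{-4}$ by \eqref{E23}.
Thus $f(t)=0$.

\item[\textbf{Step 3)}]
We test this identity with a convex function, in the spirit of Seregin--\v{S}ver\'ak \cite{SS}.
Fix $x_3$, and write $x'=(x_1,x_2)$ and $v(x')=(U_1,U_2)(x',x_3,t)$.
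Let $\zeta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
\phi_j(x')=(1+|x'|^2)^{1/2}\,\zeta\Big(\frac{|x|-R_j}{\kappa R_j}\Big).
\]
By Step 2, $\int_{\R^2}v\otimes v:\nabla^2\phi_j\,dx'=0$.

Where $|x|<R_j$, the matrix $\nabla^2\phi_j$ is at least $(1+|x'|^2)^{-3/2}$ times the identity.
The rest of the support of $\phi_j$ has area $\lesssim R_j^2$.
On it, $|\nabla^2\phi_j|\lesssim R_j^{-1}$, and $|v|\lesssim R_j^{-1}$ by \eqref{E23}.
Therefore
\[
\int_{\set{x':|x|<R_j}}\frac{|v|^2}{(1+|x'|^2)^{3/2}}\,dx'\lesssim\frac1{R_j}.
\]
Letting $j\to\infty$ gives $v=0$.
So $U=0$ in $\R^3\times(-1,0)$, and the origin is a regular point of $U$.
Now \eqref{E22} contradicts the unboundedness of $U_k$ in $Q_{\vep_k}$.
\end{itemize}
Theorem \ref{MR3} is proved.

\begin{rem}
\label{R51}
Let $u$ be a suitable Leray--Hopf solution and let $a$ be as in Theorem \ref{MR2}.
Suppose that
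\[
a(D)u_3\in L^l(0,T;L^s(\R^3)),\qquad\frac3s+\frac2l=1,\quad3<s\le\infty .
\]
Take $\psi$ as in Step 3 of Section \ref{S4}.
For each $z_0=(x_0,t_0)$, the inequalities of H\"older and Young give
\[
\frac1{r^4}\int_{Q(z_0,r)}|\psi_r*u_3|\lesssim\norm{a(D)u_3}_{L^l(t_0-r^2,t_0;L^s)}\to0\quad\text{as }r\to0 .
\]
Restricting $u$ to a fixed ball around $x_0$ changes $\psi_r*u_3$ by $O(1)$ in $Q(z_0,r)$.
So \eqref{E17} holds for small $r$, by Chebyshev's inequality.
Hence every singular point $z_0$ satisfies $\limsup_{r\to0}I(z_0,r)=\infty$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{L24}}
\label{SA}

\begin{itemize}
\item[\textbf{Step 1)}]
Let $v$ and $g$ be continuous on $\overline{Q(z,h)}$, together with their spatial derivatives.
Suppose that $\divv v=0$ and $(\partial_t-\Delta)\curl v=\curl g$.
Then
\begin{equation}
\label{EA1}
|\nabla v(z)|\lesssim h^{-1}\sup_{Q(z,h)}|v|+h\sup_{Q(z,h)}|g|
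\end{equation}
with an absolute constant.

To see this, take $z=0$ and $h=1$, and let $Y$ denote the right side.
Let $G$ be the heat potential of $g\mathbf 1_{Q_1}$.
Then $\sup_{t\le0}\norm{G(t)}_{C^{1,1/2}}\lesssim Y$.
The field $\curl(v-G)$ is caloric in $Q_1$ and is the curl of a field of size $\lesssim Y$.
Interior estimates for the heat equation therefore bound it and its gradient by a multiple of $Y$ in $Q_{1/2}$.
Hence $\norm{\curl v(\cdot,0)}_{C^{1/2}(B_{1/2})}\lesssim Y$.
The Schauder estimate for $-\Delta v=\curl\curl v$ gives \eqref{EA1}.

\item[\textbf{Step 2)}]
By scaling, we may assume that $|u|\le1$ in $Q_2$.
For $z=(x,t)\in\overline{Q_1}$ put $d(z)=1-\max\set{|x|,\sqrt{-t}}$, and define
\[
N_n=\max_{|\alpha|=n}\ \sup_{\overline{Q_1}}d^n|\partial_x^\alpha u| .
\]
These numbers are finite by Lemma \ref{L21}(2), and $N_0\le1$.

Let $0<\sigma\le1/2$, $d(z)>0$ and $h=\sigma d(z)/(n+1)$.
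In $Q(z,h)$ we have $d\ge d(z)-h$, and so $d^{-k}\le2d(z)^{-k}$ for $k\le n+1$.
We apply \eqref{EA1} to $v=\partial^\alpha u$ and $g=-\partial^\alpha((u\cdot\nabla)u)$ with $|\alpha|=n$.
By the Leibniz rule and $d\le1$,
\[
N_{n+1}\le C\Big(\frac{n+1}\sigma N_n+\frac\sigma{n+1}\sum_{k=0}^n\binom nkN_kN_{n+1-k}\Big)
\]
with an absolute constant $C\ge1$.

Choose $\sigma=1/(2C)$, so that the term $k=0$ can be absorbed on the left.
With $a_n=N_n/n!$ and $C_1=4C^2$ we obtain
\[
a_1\le C_1,\qquad a_{n+1}\le C_1a_n+\max_{1\le k\le n}a_ka_{n+1-k}\quad(n\ge1).
\]
By induction, $a_n\le C_1(2C_1)^{n-1}$ for all $n\ge1$.
\end{itemize}
Since $d(0)=1$, Lemma \ref{L24} holds with $L=2C_1$.

\end{document}
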